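\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^\N}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\od}{\mathfrak{od}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\sm}{\setminus}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
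\newtheorem{defn}[thm]{Definition}

\title[Critical cardinalities for $\tau$-covers]{Critical cardinalities for $\tau$-covers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mildenberger, Shelah and Tsaban computed four critical cardinalities of
selection hypotheses involving $\tau$-covers, proved that two others have a
common value $\od$, and showed that $\od<\min\{\fs,\fb\}$ is consistent.
We give a short proof of their theorem. One observation about splitting yields
the upper bounds for all four cardinals, and the consistency result is reduced
to Rothberger's argument that $\fp=\aleph_1$ implies $\ft=\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

The size of the smallest space that fails a selective covering property is
often a classical cardinal characteristic of the continuum, and knowing this
size is a basic way to tell such properties apart. For background, see
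\cite{coc1,coc2}. The properties considered here were introduced in
\cite{tautau}.

A \emph{cover} of an infinite set $X$ will mean a countable family of proper
subsets of $X$ whose union is $X$. A cover is
\begin{enumerate}
\item an \emph{$\omega$-cover} if each finite subset of $X$ lies in one of its
members;
\item a \emph{$\tau$-cover} if each point lies in infinitely many members, and
any two points can be named $x,y$ so that only finitely many members contain
$x$ and omit $y$;
\item a \emph{$\gamma$-cover} if it is infinite and each point is omitted by
only finitely many members.
\end{enumerate}
A \emph{set of reals} is an infinite, separable, zero-dimensional metrizable
space. For such a space, $\Gamma\sbst\Tau\sbst\Omega\sbst\cO$ are the classes of
open $\gamma$-covers, open $\tau$-covers, open $\omega$-covers, and all open
covers. We use two of the selection hypotheses of Scheepers \cite{coc1}:
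\begin{itemize}
\item[$\sone(\scrA,\scrB)$:] Whenever $\cU_0,\cU_1,\ldots\in\scrA$, a cover in
$\scrB$ can be formed by taking one member from each $\cU_n$.
\item[$\sfin(\scrA,\scrB)$:] The same, taking finitely many members (possibly
none) from each $\cU_n$.
\end{itemize}
Each property also has a Borel and a clopen version, obtained by changing the
word ``open''. The \emph{critical cardinality} $\non(P)$ is the least size of a
set of reals that fails $P$. Figure \ref{fig} shows the six properties in the
following theorem, with the trivial implications among them.

\begin{figure}[!ht]
\[
\begin{array}{ccc}
\sone(\Gamma,\Tau)\ \ \boxed{\fb} & \longrightarrow &
\sfin(\Gamma,\Tau)\ \ \boxed{\fb}\\[2pt]
\uparrow & & \uparrow\\[2pt]
\sone(\Tau,\Tau)\ \ \boxed{\ft} & \longrightarrow &
\sfin(\Tau,\Tau)\ \ \boxed{\min\{\fs,\fb\}}\\[2pt]
\downarrow & & \\[2pt]
\sone(\Tau,\Omega)\ \ \boxed{\od} & \longrightarrow &
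\sone(\Tau,\cO)\ \ \boxed{\od}
\end{array}
\]
\caption{Six properties and their critical cardinalities}\label{fig}
\end{figure}

\begin{thm}[Mildenberger--Shelah--Tsaban \cite{MShT}]\label{main}
The following hold for open, Borel, and clopen covers alike.
\begin{enumerate}
\item $\non(\sone(\Gamma,\Tau))=\non(\sfin(\Gamma,\Tau))=\fb$.
\item $\non(\sone(\Tau,\Tau))=\ft$ and $\non(\sfin(\Tau,\Tau))=\min\{\fs,\fb\}$.
\item $\non(\sone(\Tau,\Omega))=\non(\sone(\Tau,\cO))$, and this cardinal,
$\od$, is the same for the three kinds of covers.
\item If $\cov(\M)=\aleph_1$, then $\od=\aleph_1$. In particular,
$\od<\min\{\fs,\fb\}$ is consistent.
\end{enumerate}
\end{thm}

Our proof is simpler in two places. First, the upper bounds in (1) and (2) are
obtained in \cite{MShT} from a comparison operation on arrays and from a case
analysis of the range of a diagonalizing function. Here they are instances of
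one fact, Lemma \ref{cut}, which amounts to saying that disjoint infinite sets
are incomparable. The examples to which we apply it are modifications of those
in \cite{MShT}, and the device of cutting along the even numbers, or along a
splitting family, is already in \cite{ShTb} (see also \cite{comments}).

Second, the consistency result is proved in \cite{MShT} through auxiliary
cardinals $\theta_f$, a transfinite construction of sequences of finite sets,
and the Laver property. Kada \cite{Kada} refined that route using chains of
slaloms. The implication in (4) has its own proof in \cite{MShT}, a recursion on
partial functions subject to density conditions. We replace both constructions
by applying one known lemma to each cover separately. This is Lemma
\ref{refine}, a theorem of Machura, Shelah and Tsaban \cite[Theorem 2.2]{MST}.
Its short proof, which we include, is essentially the standard proof of
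Rothberger's theorem that $\fp=\aleph_1$ implies $\ft=\aleph_1$
\cite{Roth,Blass}, with the diagonalization used by Ketonen \cite{Ket}.

The language of arrays, the lower bounds in (1) and (2), and the idea behind (3)
follow \cite{MShT} and, for the bounds $\fb$ and $\ft$, the earlier papers
\cite{coc2,tautau}. We prove all of these in full. The supplementary results of
\cite{MShT} on squares, on unions, and on $\theta_f$ are not needed and are not
reproved.

\bigskip

We write $a\as b$ if $a\sm b$ is finite. A \emph{chain} is a family of sets any
two of which are $\as$-comparable. A set $s$ \emph{splits} $I$ if $I\cap s$ and
$I\sm s$ are both infinite. The cardinals $\fb$, $\fd$, $\fs$, $\fh$, $\fp$ and
$\cov(\M)$ are as in \cite{Blass}. Taking complements in the usual definition,
$\ft$ is the least size of a chain of coinfinite subsets of $\N$ such that each
infinite subset of $\N$ has infinite intersection with some member. We use three
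standard facts.
\begin{itemize}
\item[(F1)] $\aleph_1\le\ft\le\min\{\fs,\fb\}$ \cite[Section 6]{Blass}.
\item[(F2)] There is $F\sbst\NN$ of size $\cov(\M)$ such that each $g\in\NN$
differs everywhere from some $f\in F$. This is Bartoszy\'nski's characterization
of $\cov(\M)$ \cite[Theorem 2.4.1]{BJ}, after closing $F$ under finite changes.
\item[(F3)] In the Mathias model, $\cov(\M)=\aleph_1$ and
$\fh=\fs=\fb=\aleph_2$. In the Laver model, $\fs=\aleph_1$ and $\fb=\aleph_2$
\cite[Section 11]{Blass}.
\end{itemize}

\section{$\sone(\Gamma,\Tau)$ and $\sfin(\Gamma,\Tau)$}

Our arrays record the members of a cover that \emph{omit} a point, so they are
the complements of those in \cite{MShT}.

\begin{defn}
An \emph{array} is a set $x\sbst\N\times\N$. Its $n$th \emph{row} is
$x_n=\{m:(n,m)\in x\}$. An array is \emph{thin} if all of its rows are finite.
Functions $g\in\NN$ are identified with their graphs, which are thin arrays.
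Let $X$ be a family of arrays.
\begin{enumerate}
\item $X$ is a \emph{$\gamma$-family} if its members are thin.
\item $X$ is a \emph{$\tau$-family} if, for each $n$, $\{x_n:x\in X\}$ is a
chain of coinfinite sets.
\item A thin array $I$ \emph{$\tau$-diagonalizes} $X$ if $I\sm x$ is infinite
for each $x\in X$, and $\{I\cap x:x\in X\}$ is a chain.
\end{enumerate}
\end{defn}

\begin{lem}\label{dict}
Let $\kappa$ be an infinite cardinal. All sets of reals of size at most $\kappa$
satisfy $\sfin(\Gamma,\Tau)$ if, and only if, each $\gamma$-family of size at
most $\kappa$ is $\tau$-diagonalized by a thin array. The same holds for
$\sfin(\Tau,\Tau)$ and $\tau$-families. For $\sone$, replace ``thin array'' by
``function''. These assertions hold for open, Borel, and clopen covers.
\end{lem}

\begin{proof}
\emph{From covers to arrays.} Let $\{U_{(n,m)}:m\in\N\}$, $n\in\N$, be
injectively enumerated $\gamma$-covers (respectively, $\tau$-covers) of a set
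$Y$. The arrays
\[
\hat y=\{i\in\N\times\N:y\notin U_i\}\qquad(y\in Y)
\]
form a $\gamma$-family (respectively, $\tau$-family). Suppose that $I$
$\tau$-diagonalizes it, and let $\cU=\{U_i:i\in I\}$. The comparability
condition for $\tau$-covers is immediate. Among finitely many sets
$I\cap\hat y$, one almost includes the others, so their union is not all of $I$.
Thus $\cU$ is an $\omega$-cover. As its members are proper subsets of $Y$, each
point lies in infinitely many of them. Hence $\cU$ is a $\tau$-cover.

\emph{From arrays to covers.} Let $X$ be a $\gamma$-family (respectively,
$\tau$-family) of size at most $\kappa$. Adding all singletons $\{i\}$,
$i\in\N\times\N$, preserves these assumptions, so assume that they belong to
$X$. View $X$ as a subspace of the Cantor space $P(\N\times\N)$, and let
\[
U_i=\{x\in X:i\notin x\}\qquad(i\in\N\times\N).
\]
These sets are clopen, and the singletons make them distinct and different from
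$X$. For each $n$, $\{U_{(n,m)}:m\in\N\}$ is a $\gamma$-cover (respectively,
$\tau$-cover) of $X$. A selection from these covers has the form
$\{U_i:i\in I\}$, where $I$ is thin in the case of $\sfin$ and is a function in
the case of $\sone$. If the selection is a $\tau$-cover, then $I$
$\tau$-diagonalizes $X$.
\end{proof}

\begin{defn}
A family $H$ of arrays is \emph{tall} if each infinite thin array has infinite
intersection with some member of $H$. For families $H$ and $S$ of arrays, let
\[
H*S=\{h\cap s:h\in H,\ s\in S\}\cup\{h\sm s:h\in H,\ s\in S\}.
\]
\end{defn}

\begin{lem}\label{cut}
If $H$ is tall and a thin array $I$ is split by some $s\in S$, then $I$ does not
$\tau$-diagonalize $H*S$.
\end{lem}

\begin{proof}
Apply tallness to $I\cap s$ and to $I\sm s$. This gives $h,h'\in H$ such that
$I\cap(h\cap s)$ and $I\cap(h'\sm s)$ are infinite. Being disjoint, these two
sets are not $\as$-comparable.
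\end{proof}

For the lower bounds, we restate the definition of $\fb$:
\begin{itemize}
\item[$(\dagger)$] Given fewer than $\fb$ thin arrays, there is $g\in\NN$ such
that each of them has only finitely many elements $(n,m)$ with $m\ge g(n)$.
\end{itemize}
Theorem \ref{main}(1) is a consequence of Lemma \ref{dict} and the next lemma.

\begin{lem}\label{b}
Each $\gamma$-family of size less than $\fb$ is $\tau$-diagonalized by a
function. Some $\gamma$-family of size at most $\fb$ is $\tau$-diagonalized by
no thin array.
\end{lem}

\begin{proof}
The function given by $(\dagger)$ has finite intersection with every member of
the family. This proves the first assertion.

Let $F\sbst\NN$ be an unbounded set of $\fb$ increasing functions, and let $H$
consist of the thin arrays
\[
h_f=\{(n,m):m<f(n)\}\qquad(f\in F).
\]
Then $H$ is tall. Indeed, an infinite thin array has elements $(n_k,m_k)$ with
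$n_0<n_1<\cdots$, and some $f\in F$ satisfies $m_k<f(k)\le f(n_k)$ for
infinitely many $k$.

Now $H*H$ is a $\gamma$-family that includes $H$. Suppose that a thin array $I$
$\tau$-diagonalizes it. Then $I\sm h$ is infinite for all $h\in H$, and by
tallness $I\cap h$ is infinite for some $h\in H$. This $h$ splits $I$, contrary
to Lemma \ref{cut}.
\end{proof}

\section{$\sone(\Tau,\Tau)$ and $\sfin(\Tau,\Tau)$}

Every $\gamma$-family is a $\tau$-family, so Lemma \ref{b} already gives
$\non(\sfin(\Tau,\Tau))\le\fb$. By Lemma \ref{dict}, the two lemmas below
complete the proof of Theorem \ref{main}(2).

\begin{lem}
Some $\tau$-family of size at most $\ft$ is $\tau$-diagonalized by no function.
Some $\tau$-family of size at most $\fs$ is $\tau$-diagonalized by no thin
array.
\end{lem}

\begin{proof}
Take a chain $C$ as in the definition of $\ft$, and let $H$ consist of the
arrays
\[
\{(n,m):n+m\in c\}\qquad(c\in C).
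\]
Addition is finite-to-one, so it maps infinite arrays onto infinite subsets of
$\N$. Thus $H$ is tall. Let $S$ be any family of arrays of the form
$s\times\N$. The $n$th row of a member of $H*S$ is either empty or of the form
$\{m:n+m\in c\}$ with $c\in C$. Hence $H*S$ is a $\tau$-family.

It remains to choose $S$ and apply Lemma \ref{cut}. Every function is split by
the single array $E\times\N$, where $E$ is the set of even numbers. Every
infinite thin array has infinitely many nonempty rows, so it is split by
$s\times\N$ for some $s$ in a fixed splitting family of size $\fs$. The two
resulting families have size at most $\ft$ and $\ft\cdot\fs=\fs$, respectively.
\end{proof}

\begin{lem}
Let $X$ be a $\tau$-family.
\begin{enumerate}
\item If $|X|<\ft$, then a function $\tau$-diagonalizes $X$.
\item If $|X|<\min\{\fs,\fb\}$, then a thin array $\tau$-diagonalizes $X$.
\end{enumerate}
\end{lem}

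\begin{proof}
(1) For each $n$, there is an infinite $p_n\sbst\N$ such that $p_n\cap x_n$ is
finite for all $x\in X$. As $\ft\le\fb$, we may apply $(\dagger)$ to the arrays
with rows $p_n\cap x_n$. Increase the resulting function $g$ so that
$g(n)\in p_n$ for all $n$. Then $g\cap x$ is finite for each $x\in X$.

(2) As $|X|<\fs$, some infinite $M\sbst\N$ is split by none of the sets
$\{n:x_n\as y_n\}$, for $x,y\in X$. Apply $(\dagger)$ to the arrays obtained
from the differences $x\sm y$ by emptying their infinite rows, and let $g$ be
the resulting function. For $x\in X$, choose $f_x(n)\ge g(n)$ outside $x_n$. Let
$g'$ eventually dominate every $f_x$, and put
\[
I=\{(n,m):n\in M,\ g(n)\le m\le g'(n)\}.
\]
For each $x\in X$, $I\sm x$ contains $(n,f_x(n))$ for almost all $n\in M$. Given
$x,y\in X$, we may interchange them, if necessary, so that $x_n\sm y_n$ is
finite for almost all $n\in M$. By the choice of $g$, these rows contribute only
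finitely many elements to $I\cap(x\sm y)$. So do the finitely many remaining
rows of $I$. Thus $I\cap x\as I\cap y$.
\end{proof}

\section{$\sone(\Tau,\Omega)$ and $\sone(\Tau,\cO)$}

\begin{defn}
$\od$ is the least size of a $\tau$-family $X$ such that every $g\in\NN$ is a
subset of some member of $X$.
\end{defn}

The arrays $\{(n,m):m<f(n)\}$, with $f$ ranging over a dominating family closed
under finite changes, form such a family. On the other hand, the functions
included in an array with coinfinite rows form a nowhere dense subset of $\NN$.
Therefore
\[
\cov(\M)\le\od\le\fd.
\]
The next theorem is Theorem \ref{main}(3).

\begin{thm}\label{odcrit}
For open, Borel, and clopen covers, the critical cardinality of both
$\sone(\Tau,\Omega)$ and $\sone(\Tau,\cO)$ is $\od$.
\end{thm}

\begin{proof}
We use the two translations from the proof of Lemma \ref{dict}. Let
$\tau$-covers of an infinite set $Y$ be given, with $|Y|<\od$. The finite unions
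of the arrays $\hat y$ also form a $\tau$-family, because finitely many members
of a chain have a union almost equal to one of them. This family has size at
most $|Y|$, so some $g\in\NN$ is included in none of its members. That is,
$\{U_i:i\in g\}$ is an $\omega$-cover of $Y$.

Conversely, take $X$ as in the definition of $\od$, add the singletons, and form
its clopen $\tau$-covers. Each $g\in\NN$ is included in some $x\in X$, and this
point $x$ is not covered by $\{U_i:i\in g\}$. Thus $X$ fails $\sone(\Tau,\cO)$,
and hence also $\sone(\Tau,\Omega)$.
\end{proof}

\begin{thm}\label{aleph1}
$\cov(\M)=\aleph_1$ implies $\od=\aleph_1$.
\end{thm}

The proof rests on the following form of \cite[Theorem 2.2]{MST}.

\begin{lem}\label{refine}
Assume that $\aleph_1<\fd$. Let $a_\alpha\sbst\N$, $\alpha<\omega_1$, be sets all
of whose finite unions are coinfinite. Then there are coinfinite sets
$b_\alpha\supseteq a_\alpha$, $\alpha<\omega_1$, that form a chain.
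\end{lem}

\begin{proof}
Let $\cA$ be the family of finite unions of the sets $a_\alpha$. We recursively
choose $b_\alpha\supseteq a_\alpha$ so that $b_\beta\as b_\alpha$ for
$\beta<\alpha$, and $b_\alpha\cup a$ is coinfinite for all $a\in\cA$.

At stage $\alpha$, start with $c_0=a_\alpha$ and adjoin the countably many
earlier sets $b_\beta$ one at a time. This gives $c_0\sbst c_1\sbst\cdots$
(eventually constant if $\alpha$ is finite), with each earlier $b_\beta$
included in some $c_k$. For $a\in\cA$, the set $c_k\cup a$ either belongs to
$\cA$ or is almost included in $b_\beta\cup a_\alpha\cup a$ for some
$\beta<\alpha$. It is therefore coinfinite, and we can choose $f_a(k)\ge k$
outside it. As $|\cA|<\fd$, there is $g\in\NN$ such that, for each $a\in\cA$,
$f_a(k)<g(k)$ for infinitely many $k$. Let
\[
b_\alpha=\bigcap_{k\in\N}\bigl(c_k\cup[g(k),\infty)\bigr).
\]
Then $a_\alpha\sbst b_\alpha$, and $c_k\as b_\alpha$ for all $k$. Whenever
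$f_a(k)<g(k)$, the number $f_a(k)$ lies outside $b_\alpha\cup a$. Thus
$b_\alpha\cup a$ is coinfinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aleph1}]
Since $\cov(\M)\le\od\le\fd$, we may assume that $\aleph_1<\fd$. By (F2), there
are functions $f_\alpha\colon\N\times\N\to\N$, $\alpha<\omega_1$, such that each
function from $\N\times\N$ to $\N$ differs everywhere from one of them.
Enumerate the finite sequences of natural numbers as $\sigma_0,\sigma_1,\dots$,
and let
\[
a^\alpha_n=\{m:\sigma_m(j)\ne f_\alpha(n,j)\text{ for all }j<|\sigma_m|\}.
\]
Fix $n$. If $\sigma_m$ extends $\langle f_{\alpha_j}(n,j):j<r\rangle$, then
$m\notin\bigcup_{j<r}a^{\alpha_j}_n$. Thus Lemma \ref{refine} applies to the
sets $a^\alpha_n$, $\alpha<\omega_1$. Doing this for each $n$, we obtain a
$\tau$-family $\{x^\alpha:\alpha<\omega_1\}$ with $a^\alpha_n\sbst x^\alpha_n$
for all $\alpha$ and $n$.

Given $g\in\NN$, choose $G\colon\N\times\N\to\N$ such that $G(n,\cdot)$ extends
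$\sigma_{g(n)}$ for each $n$, and take $f_\alpha$ that differs everywhere from
$G$. Then $g(n)\in a^\alpha_n$ for all $n$, so $g\sbst x^\alpha$.
\end{proof}

Together with (F3), this gives the following corollary and finishes the proof of
Theorem \ref{main}.

\begin{cor}\label{mathias}
In the Mathias model, $\od=\aleph_1<\aleph_2=\fh=\min\{\fs,\fb\}$.\qed
\end{cor}

\section{Nonimplications}

The $21$ nonimplications deduced in \cite{MShT} are witnessed by two sets of
reals.

\begin{cor}[\cite{MShT}]
No implication of the following forms is provable in ZFC.
\begin{enumerate}
\item From $\sone(\Gamma,\Gamma)$, $\sone(\Gamma,\Tau)$, or
$\sfin(\Gamma,\Tau)$, to $\sone(\Tau,\Tau)$, $\sone(\Tau,\Omega)$,
$\sone(\Tau,\cO)$, or $\sfin(\Tau,\Tau)$.
\item From $\sfin(\Tau,\Tau)$ to $\sone(\Tau,\Gamma)$, $\sone(\Tau,\Tau)$,
$\sone(\Tau,\Omega)$, $\sone(\Tau,\cO)$, $\sone(\Omega,\Omega)$, or
$\sone(\cO,\cO)$.
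\item From $\sone(\Gamma,\Omega)$ to $\sone(\Tau,\Omega)$ or $\sone(\Tau,\cO)$,
and from $\sone(\Gamma,\cO)$ to $\sone(\Tau,\cO)$.
\end{enumerate}
\end{cor}

\begin{proof}
Sets of reals of size less than $\fb$ satisfy $\sone(\Gamma,\Gamma)$
\cite{coc2}, as the proof of Lemma \ref{b} also shows. Hence they satisfy every
premise in (1) and (3).

In the Mathias model, some set of reals of size $\aleph_1$ fails
$\sone(\Tau,\cO)$, and this set satisfies all the listed premises. Each listed
conclusion other than $\sfin(\Tau,\Tau)$ implies $\sone(\Tau,\cO)$, so this
refutes $18$ of the implications. The other three are refuted in the Laver
model, by a set of reals of size $\fs<\fb$ that fails $\sfin(\Tau,\Tau)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
T. Bartoszy\'nski and H. Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, 1995.

\bibitem{Blass}
A. Blass,
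\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory (M. Foreman and A. Kanamori, eds.),
Springer, 2010, 395--489.

\bibitem{coc2}
W. Just, A. W. Miller, M. Scheepers, and P. J. Szeptycki,
\emph{The combinatorics of open covers II},
Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Kada}
M. Kada,
\emph{Covering a bounded set of functions by an increasing chain of slaloms},
Topology Appl. \textbf{154} (2007), 277--281; arXiv:math/0604156.

\bibitem{Ket}
J. Ketonen,
\emph{On the existence of $P$-points in the Stone--\v{C}ech compactification of
integers},
Fund. Math. \textbf{92} (1976), 91--94.

\bibitem{MST}
M. Machura, S. Shelah, and B. Tsaban,
\emph{The linear refinement number and selection theory},
Fund. Math. \textbf{234} (2016), 15--40; arXiv:1404.2239.

\bibitem{MShT}
H. Mildenberger, S. Shelah, and B. Tsaban,
\emph{The combinatorics of $\tau$-covers},
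Topology Appl. \textbf{154} (2007), 263--276; arXiv:math/0409068.

\bibitem{Roth}
F. Rothberger,
\emph{On some problems of Hausdorff and of Sierpi\'nski},
Fund. Math. \textbf{35} (1948), 29--46.

\bibitem{coc1}
M. Scheepers,
\emph{Combinatorics of open covers I: Ramsey theory},
Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{ShTb}
S. Shelah and B. Tsaban,
\emph{Critical cardinalities and additivity properties of combinatorial notions
of smallness},
J. Appl. Anal. \textbf{9} (2003), 149--162.

\bibitem{tautau}
B. Tsaban,
\emph{Selection principles and the minimal tower problem},
Note Mat. \textbf{22} (2003), 53--81; arXiv:math/0105045.

\bibitem{comments}
B. Tsaban,
\emph{Several comments about the combinatorics of $\tau$-covers},
arXiv:math/0601153.

\end{thebibliography}

\end{document}
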